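\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{lemma*}{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}

\DeclareMathOperator{\LCS}{LCS}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title[The logarithmic threshold]{Feldman words and the logarithmic threshold for long common subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that any $k+C\log n$ words of length $n$ over $k$ letters include two with a common subsequence of length at least $1.01\,n/k$. For fixed $k$ the order $\log n$ is sharp, and this answers a question of Bukh and Ma. Previously, quasi-polynomially many words were needed to obtain any constant factor improvement on $n/k$. We also determine how the number of words depends on the size of the improvement.
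\end{abstract}

\maketitle

\section{Common subsequences and Feldman words}

\subsection{The number of words and constraints on their matches}
Let $\LCS(x,y)$ denote the length of a longest common subsequence of the words $x$ and $y$. Among any $k+1$ words of length $n$ over $k$ letters, two share a most frequent letter, and so satisfy $\LCS(x,y)\ge n/k$. Larger families force longer common subsequences, but only slowly. Bukh and Ma~\cite{BM} proved that if $n\ge k(10r)^{9r}$, then any $r+k+2$ words include two with
\begin{equation}\label{eq:BM}
\LCS(x,y)\ge \frac nk+c\,n^{1-1/r},\qquad c=\Theta(r^{-9}k^{1/r-2}),
\end{equation}
and that the exponent is sharp. Because of the factor $r^{-9}$, this never gives a surplus proportional to $n$. At the end of their paper they suggested that the coefficient might be independent of $r$. In particular, they asked how many words force a common subsequence of length $1.01\,n/k$, and whether the answer is $\Theta(\log n)$.

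This is also a question about codes, since a set of words corrects $pn$ deletions exactly when $\LCS(x,y)<(1-p)n$ for all pairs of its members. The first surplus proportional to $n$ was obtained by Guruswami, He, and Li~\cite{GHL}. They showed that for some constant $A$, any $2^{(\log n)^A}$ binary words include two with $\LCS(x,y)\ge(\frac12+10^{-40})n$. In the other direction, Bukh, Guruswami, and H{\aa}stad~\cite{BGH} constructed, for each $\eps>0$, exponentially many words with $\LCS(x,y)\le(\frac{2}{k+\sqrt k}+\eps)n$. Thus for a small fixed surplus, the number of words needed was only known to lie between $\log n$ and $2^{(\log n)^A}$.

\subsection{Feldman words}
The examples behind the lower bound come from ergodic theory, where $1-\LCS(x,y)/n$ is known as the $\overline f$ distance. To build a zero entropy system that is not loosely Bernoulli, Feldman~\cite{Fel} used periodic words
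\begin{equation}\label{eq:feldman}
(1^m2^m\cdots k^m)(1^m2^m\cdots k^m)\cdots
\end{equation}
with widely separated values of $m$. Cyr, Johnson, Kra, and \c{S}ahin~\cite{CJKS} adapted these words to obtain such systems with arbitrarily low superlinear complexity. Words of the same form are used in~\cite{BM} and~\cite{BGH}. Since the periods grow geometrically, only logarithmically many of them fit in length $n$.

These words have two notable features, also visible in~\cite{CJKS}. First, along a run of a slowly oscillating word, a quickly oscillating word supplies every letter at the same rate. Second, at a well chosen scale the slow word is very simple, as its changes of letter are far apart.

\subsection{Feldman words are extremal}
We show that similar features can be found in arbitrary binary words, and we use them to prove that no family is substantially larger than Feldman's.

\begin{theorem}\label{thm:main}
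There is an absolute constant $C$ such that for all $k,n\ge2$, every family of at least $k+C\log n$ words of length $n$ over $k$ letters has two members satisfying
$$\LCS(x,y)\ge 1.01\,\frac nk.$$
\end{theorem}

There are more than $\log n/\log(201k)$ words of the form~\eqref{eq:feldman} among which no such pair exists (see the Appendix). Hence for each fixed $k$, the answer to the question of Bukh and Ma is $\Theta(\log n)$. Our second result covers smaller surpluses.

\begin{theorem}\label{thm:uniform}
There are absolute constants $c,C>0$ such that for all $k\ge 2$ and $n,r\ge1$, every family of at least $r+k+C$ words of length $n$ over $k$ letters has two members satisfying
$$\LCS(x,y)\ge \frac nk+\frac{c}{k^2}\,n^{1-1/r}.$$
\end{theorem}

This removes the dependence on $r$ from the coefficient in~\eqref{eq:BM}, at the price of a bounded number of extra words. When $n$ is large and $r\ge\sqrt{\log n}$, the extra words can be absorbed into $c$. For smaller $r$ we do not prove that $C$ can be replaced by $2$.

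The main tool is a reduction which, at any given scale, replaces the fast part of a word by wildcards and keeps the slow part. Reducing two words at the same scale cannot lengthen their common subsequences. We use this to show that the first half of one word can be matched at almost the trivial rate while saving a definite portion of the other word, unless the trivial rate can already be beaten. If the two words share a single characteristic scale, then the saved portion produces a surplus in the second half. There are only $O(\log n)$ scales to choose from.

Several ingredients are borrowed. Classifying words by their scale of oscillation and averaging over a random shift are ideas from~\cite{BM} and~\cite{GHL}. Regularity lemmas for words were introduced by Axenovich, Person, and Puzynina~\cite{APP}. Regularity for oscillation statistics, combined with pigeonholing on those statistics, is from~\cite{GHL}. The pairing of letters underlying our reduction is the usual greedy stable matching of points of two colors (see~\cite{HPPS}).

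\subsection{Guide to the paper}
Section~\ref{sec:background} fixes notation, and Section~\ref{sec:construction} constructs the reduced words. Section~\ref{sec:head} matches the first halves of two words, and Section~\ref{sec:surplus} contains the estimates that produce a surplus. Both theorems are deduced in Section~\ref{sec:proofs}. The Appendix recalls why Feldman words match badly.

\section{Background}\label{sec:background}

\subsection{Words and matches}
An \emph{interval} is a set of consecutive integers, and $x[I]$ is the subword of $x$ in the positions of the interval $I$. We also write $x[1,t]$ and $x(s,t]$. The \emph{imbalance} of a collection of binary letters is the number of ones minus the number of zeros. The \emph{discrepancy} of a binary word is the largest absolute value of the imbalance of a subword $x[I]$.

We also use words over $\{0,1,*\}$, where $*$ is called a \emph{wildcard}. Two symbols are \emph{compatible} unless one is $0$ and the other is $1$. A \emph{match} between two words is an order preserving pairing of some of their positions in which paired symbols are compatible, and $\LCS$ denotes the largest number of pairs in a match. For binary words this is the usual notion. Matches can be concatenated, and so $\LCS(xx',yy')\ge\LCS(x,y)+\LCS(x',y')$.

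A family of words may contain repetitions. A family of binary words of length $n$ is \emph{$\eps$-separated} if any two of its members satisfy $\LCS(x,y)\le(\frac12+\eps)n$.

\subsection{Standing assumptions}\label{sec:standing}
To \emph{stretch} a word by a factor $R$ is to repeat each of its letters $R$ times. Given a match between two stretched words, the pairs numbered $1,R+1,2R+1,\dots$ determine a match between the original words. Thus stretching preserves $\eps$-separation.

We fix a sufficiently large integer $b$, which is an absolute constant, and put $\delta=1/b$. After stretching by a constant factor, we may assume the following, and we do so in Sections~\ref{sec:construction}--\ref{sec:surplus}: \emph{the words $x,y$ are binary, their common length $n$ is even and sufficiently large in terms of $b$, and each of their maximal runs has length at least $b^2$.} Constants implied by $O(\cdot)$ do not depend on $b$, while those implied by $O_b(\cdot)$ may. Logarithms are natural. We let $L_0$ be the largest power of $b$ not exceeding $\delta n$.

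\section{The Construction}\label{sec:construction}

\subsection{Cancellation}
Given $x$, repeatedly choose two uncancelled positions that carry different letters and are as close together as possible, and cancel both. Ties are broken arbitrarily, once and for all. For the reversal of $x$ we use the mirror image of these choices. The \emph{rank} of a position is its distance from the position with which it is cancelled, or $\infty$ if it is never cancelled.

Let $\ell\ge1$ be an integer. An \emph{$\ell$-survivor} is a position of rank at least $\ell$. An \emph{$\ell$-block} is a maximal interval among those whose endpoints form a cancelled pair of rank less than $\ell$.

\begin{lemma}\label{lem:cancel}
Let $1\le\ell'\le\ell$.
\begin{enumerate}[label=(\roman*)]
\item Two $\ell$-survivors carrying different letters are at distance at least $\ell$.
\item The $\ell$-blocks partition the positions of rank less than $\ell$. Each is a union of cancelled pairs, and has imbalance zero and length at most $\ell$.
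\item In each $\ell$-block, the proportion of positions of rank less than $\ell'$ is at least $(\ell'-1)/\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
The distances of successive cancelled pairs are nondecreasing, which gives (i). When a pair is cancelled, no uncancelled position lies between its members, since such a position would form a closer pair with one of them. Hence the intervals spanned by cancelled pairs are nested or disjoint, and the interior of each is filled by earlier pairs. This gives (ii).

For (iii), we may suppose that the block contains an $\ell'$-survivor. By (ii), its $\ell'$-survivors have imbalance zero, and so two consecutive ones carry different letters. By (i), at least $\ell'-1$ positions lie between these two, and all of them have rank less than $\ell'$.
\end{proof}

By (ii), the imbalance of the $\ell$-survivors in an interval $I$ is within $2\ell$ of the imbalance of $x[I]$. The two are equal if $I$ begins and ends with $\ell$-survivors.

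\subsection{Reduced words}
For an interval $I$, the \emph{reduced word} $x^\ell[I]$ is obtained from $x[I]$ by deleting any incomplete $\ell$-blocks at the two ends and replacing each complete $\ell$-block, of length $2d$ say, by $*^d$. The $\ell$-survivors are left unchanged. If $I$ contains $s$ of them, then up to an error of at most $\ell$,
\begin{equation}\label{eq:lengths}
x^\ell[I]\text{ has length }\tfrac12(|I|+s)\text{ and contains }\tfrac12(|I|-s)\text{ wildcards}.
\end{equation}
There is no error if there are no incomplete blocks.

A block such as $0^d1^d$ contains very few words of length $d$. Nevertheless, it can stand in for $d$ wildcards against any word that has been reduced at the same scale.

\begin{prop}\label{prop:reduce}
For all intervals $I,J$ and all $\ell\ge1$,
$$\LCS(x[I],y[J])\ge\LCS(x^\ell[I],y^\ell[J]).$$
\end{prop}

\begin{proof}
Delete the incomplete blocks. Then carry out the cancellations of rank less than $\ell$ in the two remaining words, interleaved so that the ranks are nondecreasing. At each stage, represent every maximal stretch of $2d$ cancelled positions by $*^d$. It suffices to show that no step increases $\LCS$.

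Up to exchanging the words or the letters, a step of rank $2d+1$ changes $X=\alpha\,1{*}^d0\,\beta$ into $X'=\alpha\,{*}^{d+1}\beta$. The uncancelled positions of the other word $Y$ are all $(2d+1)$-survivors. So by Lemma~\ref{lem:cancel}(i), $Y$ has no subword $0{*}^j1$ with $j<d$.

Consider a match between $X'$ and $Y$. If it uses at most $d$ of the displayed wildcards, then it transfers to $X$. Otherwise, we may suppose that they are paired with consecutive symbols $Y_t,\dots,Y_{t+d}$. We cannot have both $Y_t=0$ and $Y_{t+d}=1$, as this would produce a forbidden subword. If $Y_t\ne0$, pair these symbols with $1{*}^d$, and if $Y_{t+d}\neq1$, pair them with ${*}^d0$. In either case we obtain a match of the same size between $X$ and $Y$.
\end{proof}

\subsection{A grid of scales}
Define
$$\Lambda=\{1\}\cup\{jb^i\colon b\le j<b^2,\ i\ge0\}.$$
This set contains every power of $b$, and it has at most $b^2$ elements in each range $[b^i,b^{i+1})$. The number of survivors varies slowly along it.

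\begin{lemma}\label{lem:jump}
If $\ell'<\ell$ are consecutive elements of $\Lambda$, then an interval $I$ contains at most $2\delta|I|+4\ell$ positions with rank in $[\ell',\ell)$.
\end{lemma}

\begin{proof}
If $\ell'=1$, then $\ell=b$. Each run contains at most $2b$ positions of rank less than $b$, and $I$ meets at most $|I|/b^2+2$ runs. If $\ell'>1$, then $(\ell'-1)/\ell\ge1-2\delta$. Apply Lemma~\ref{lem:cancel}(iii) to the complete $\ell$-blocks in $I$, and note that the incomplete ones contain at most $2\ell$ positions.
\end{proof}

\section{Matching the first halves}\label{sec:head}

\subsection{Overview of the existence of a head start}
This section shows that the first half of one word can be matched at nearly the rate $\frac12$ against a prefix of the other, and at a better rate unless that prefix is substantially shorter.

\begin{theorem}\label{thm:head}
For each $0<\eps<1$ there is a class of words, called \emph{$\eps$-good}, with the following properties.
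\begin{enumerate}[label=(\roman*)]
\item All but at most $\sqrt{\log n}$ members of an $\eps$-separated family are $\eps$-good.
\item For some constant $C_b$ depending only on $b$, every word of discrepancy at most $n/(\log n)^{C_b}$ is $\eps$-good.
\item An $\eps$-good word has at most $(4\eps+2\delta^{1/3})n$ positions of rank at least $L_0$.
\item Any two $\eps$-good words can be named $x$ and $y$ so that, for some $d\in[0,\frac12]$ with $dn$ an integer,
$$\frac1n\LCS\bigl(x[1,\tfrac n2],\,y[1,\tfrac n2-dn]\bigr)\ge\frac14+\max\Bigl\{-2\eps,\ \frac{1-7d}{24}-\frac{11\eps}3\Bigr\}-O(\delta^{1/3}).$$
\end{enumerate}
\end{theorem}

In (iv), we call $x$ the \emph{leader} and $d$ the \emph{head start}. We derive the theorem from two propositions, whose proofs occupy Sections~\ref{sec:regproof} and~\ref{sec:cellproof}.

Let $n^*$ be the largest multiple of $L_0$ not exceeding $n$. If $L\le L_0$ is a power of $b$, then the \emph{$L$-cells} are the intervals $(jL,(j+1)L]$ that partition $[1,n^*]$. For an $L$-cell $I$ of a given word, let $A_I(\ell)$ be the proportion of its positions that are $\ell$-survivors. By Lemma~\ref{lem:cancel}(i), all $L$-survivors in $I$ carry the same letter. Set $u_I=A_I(L)$ if this letter is $1$, and $u_I=-A_I(L)$ otherwise.

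\begin{definition}
Let $\Theta$ be a finite nonempty set of positive integers and let $L\ge b$. An $L$-cell $I$ is \emph{$\Theta$-regular} if
\begin{enumerate}[label=(R\arabic*)]
\item for each $\ell\in\Theta$ and each interval $K\subset I$, the number of $\ell$-survivors in $K$ is within $3\delta L$ of $A_I(\ell)|K|$; and
\item at most $\delta L$ positions of $I$ have rank in $[\delta L,L)$.
\end{enumerate}
\end{definition}

The first proposition says that few scales have many irregular cells.

\begin{prop}\label{prop:regular}
Given a word and a set $\Theta$, there are at most $b^3\log(|\Theta|+1)$ powers $L\in[b,L_0]$ of $b$ for which the proportion of $L$-cells that fail to be $\Theta$-regular exceeds $\delta$.
\end{prop}

The second produces a match inside any pair of regular cells.

\begin{prop}\label{prop:cell}
Let $I$ and $J$ be $\Theta$-regular $L$-cells of $x$ and $y$, respectively, and suppose that $\ell,L\in\Theta$ with $\ell\le L$. Put $A=A_I(\ell)$, $B=A_J(\ell)$, $u=u_I$ and $v=u_J$. If $p\ge0$, and $I'\subset I$ and $J'\subset J$ are intervals of lengths $\lfloor(1+B)p\rfloor$ and $\lfloor(1+A)p\rfloor$, then
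$$\LCS(x[I'],y[J'])\ge\frac p2\,(1+A+B-AB+2uv)-O(\sqrt\delta\,L).$$
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:head}]
\emph{Choosing three scales.} Set
$$T_3=b^4\lceil\log\log n\rceil,\qquad T_2=b^4\lceil\log T_3\rceil,\qquad T_1=b^4\lceil\log T_2\rceil,\qquad T_0=0.$$
A \emph{triple} is a choice of $L_i=b^{-t_i}L_0$ for $i=1,2,3$, where the $t_i$ are integers with $T_{i-1}<t_i\le T_i$. Given a triple, put $L_4=1$ and
$$\Theta_3=\Lambda\cap[1,L_0],\qquad\Theta_2=\Lambda\cap[L_3,L_0],\qquad\Theta_1=(\Lambda\cap[L_2,L_0])\cup\{L_3\}.$$
Call an $L_i$-cell \emph{regular} if it is $\Theta_i$-regular. Call a word \emph{regular for the triple} if, for each $i$, at most a proportion $\delta$ of its $L_i$-cells are irregular.

Draw $t_3,t_2,t_1$ uniformly at random, in this order. The set $\Theta_i$ is determined before $t_i$ is drawn, and $\log(|\Theta_i|+1)\le2T_i/b^4$. By Proposition~\ref{prop:regular}, at most $2\delta T_i$ of the at least $T_i/2$ possible values of $t_i$ give too many irregular cells. Thus every word is regular for at least a proportion $1-12\delta$ of the triples.

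\smallskip
\emph{Good words.} Fix a word and a triple, and refer to the $L_1$-cells as \emph{zones}. For a zone $Z$, write $a_i=A_Z(L_i)$, so that $a_1\le a_2\le a_3\le a_4=1$. The \emph{level} of $Z$ is
$$1\ \text{ if }a_2>\tfrac13,\qquad 2\ \text{ if }a_2\le\tfrac13<a_3,\qquad 3\ \text{ if }a_3\le\tfrac13.$$
A position in a zone of level $i$ is \emph{coarse} if its rank is at least $L_i$, and is \emph{fine} if its rank is less than $L_{i+1}$. The triple \emph{suits} the word if the word is regular for it, has at most $(4\eps+\delta^{1/3})n$ coarse positions, and has at most $(8\eps+\delta^{1/3})n$ fine positions. We call a word \emph{$\eps$-good} if more than half of all triples suit it.

Every $L_0$-survivor in $[1,n^*]$ is coarse, which gives (iii). For (ii), note that $\delta L_3\ge n/(\log n)^{O_b(1)}$ for every triple. The $L_3$-survivors in an $L_3$-cell carry a single letter, and so their number is at most the discrepancy. If the discrepancy is at most $\delta L_3$, then every zone has $a_3\le\delta$ and level $3$. Hence the word is suited by every triple for which it is regular, and (ii) follows.

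\smallskip
\emph{Proof of} (i). Fix a triple. For a zone $Z$, define
$$D(Z)=\max\{a_1/2,\ \phi(a_2),\ \phi(a_3)\},\qquad\text{where }\phi(a)=\frac{a(1-a)}{2(1+a)}.$$
We have $a\le4\phi(a)$ for $a\le\frac13$, and $1-a\le8\phi(a)$ for $a\ge\frac13$. Therefore, whatever its level, $Z$ has at most $4D(Z)L_1$ coarse positions and at most $8D(Z)L_1$ fine positions.

The \emph{type} of a word records, for each zone $Z$, whether $Z$ is regular, together with $u_Z$, $a_2$ and $a_3$ rounded down to multiples of $\delta$. The number of zones is at most $b^{T_1+2}=(\log\log\log n)^{O_b(1)}$, and so there are at most $\frac14\sqrt{\log n}$ types.

Suppose that two members $x,y$ of the family are regular for the triple and have the same type. On each regular zone $Z$, apply Proposition~\ref{prop:cell} with $I=J=Z$, with $\ell\in\{L_1,L_2,L_3\}$, and with $p=L_1/(1+\max\{A,B\})$. As $|A-B|\le\delta$ and $|u-v|\le\delta$, we obtain
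$$\frac{\LCS(x[Z],y[Z])}{L_1}\ge\frac12+\phi(A)+\frac{u^2}{1+A}-O(\sqrt\delta).$$
For $\ell=L_1$ we have $|u|=A$, and the main term equals $\frac12+\frac{a_1}2$. So the best of the three choices gives at least $\frac12+D(Z)-O(\sqrt\delta)$, where $D(Z)$ is computed in $x$. Summing over the zones and using $\eps$-separation, we find that
$$\sum_ZD(Z)L_1\le(\eps+O(\sqrt\delta))n.$$
Thus the triple suits $x$.

It follows that for each triple, at most one member of each type is regular but not suited. A member that is not $\eps$-good is regular but not suited for at least a quarter of the triples. Averaging over the triples gives (i).

\smallskip
\emph{Proof of} (iv). Choose a triple that suits both words. We build a match from left to right. Suppose that $x[1,S]$ and $y[1,S']$ have been used, starting with $S=S'=0$. We stop as soon as $\max\{S,S'\}\ge\frac n2-L_1$.

Otherwise, consider the zone of $x$ containing $S+1$ and the zone of $y$ containing $S'+1$, and let $i$ be the smaller of their levels. Let $I$ and $J$ be the $L_i$-cells containing these two positions. If one of them is irregular, we discard the rest of that cell and begin the next step. In total, $O(\delta n)$ positions are discarded in this way.

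Suppose that both cells are regular. For $\ell\in\Lambda\cap[L_{i+1},L_i]$, put $z(\ell)=A_I(\ell)+A_J(\ell)$. This function is nonincreasing. Its consecutive values differ by $O(\delta)$, by Lemma~\ref{lem:jump} below $\delta L_i$ and by (R2) above $\delta L_i$. Hence we can choose $\ell$ such that $z=z(\ell)$ satisfies one of
$$\text{(a) }\tfrac23\le z\le1;\qquad\text{(b) }z<\tfrac23\text{ and }\ell=L_{i+1};\qquad\text{(c) }z>1\text{ and }\ell=L_i.$$
Apply Proposition~\ref{prop:cell} to intervals $I'$ and $J'$ beginning at $S+1$ and $S'+1$, with $p$ chosen so that one of them reaches the end of its cell. Append the resulting match and advance past $I'$ and $J'$.

In the notation of that proposition, write
\begin{gather*}
\sigma=(1+B)p,\qquad\tau=(1+A)p,\qquad w=|u|\sigma+|v|\tau,\\
m=\tfrac p2(1+A+B-AB+2uv).
\end{gather*}
Both zones have level at least $i$, and so the $L_i$-survivors in $I'$ and $J'$ are coarse. By (R1), $w$ is at most the number of coarse positions in $I'$ and $J'$, plus $O(\delta L_i)$.

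Since $|u|\le A\le 1$ and $|v|\le B\le1$, we have $\sigma\ge2|v|p$ and $\tau\ge2|u|p$, and so $p|uv|\le w/4$. Moreover $m-\frac\sigma2=p\bigl(\frac12A(1-B)+uv\bigr)$, and symmetrically for $\tau$. Therefore
\begin{equation}\label{eq:step1}
m\ge\tfrac12\max\{\sigma,\tau\}-\tfrac14w.
\end{equation}
We claim that also
\begin{equation}\label{eq:step2}
m\ge\tfrac7{24}(\sigma+\tau-w)-\tfrac1{12}g-O(\delta L_i),
\end{equation}
where $g$ is the number of fine positions in $I'$ and $J'$. Using $AB\le z^2/4$, we have
$$m-\tfrac7{24}(\sigma+\tau)=p\bigl(-\tfrac1{12}+\tfrac5{24}z-\tfrac12AB+uv\bigr)\ge\tfrac p{24}(3z-2)(1-z)-\tfrac14w.$$
This proves the claim in case (a).

In case (b), the first term on the right is at least $-\frac p{12}(1-z)$, and
$$p(1-z)\le\min\{(1-A)\sigma,\ (1-B)\tau\}.$$
One of the two zones has level exactly $i$, and in that zone the positions of rank less than $\ell=L_{i+1}$ are fine. So by (R1), the minimum is at most $g+O(\delta L_i)$.

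In case (c), we have $|u|=A$ and $|v|=B$. Then $w=p(z+2AB)$, and
$$m-\tfrac7{24}(\sigma+\tau-w)\ge p\bigl(-\tfrac1{12}+\tfrac12z-\tfrac{11}{12}AB\bigr)\ge\tfrac p{48}(2-z)(11z-2)\ge0.$$
This establishes~\eqref{eq:step2}.

Each step that uses $L_i$-cells finishes an $L_i$-cell of one of the words, and no cell is finished twice. Hence the errors in all of the steps add up to $O(\sqrt\delta\,n)$. Together, the two words have at most $(8\eps+2\delta^{1/3})n$ coarse positions and $(16\eps+2\delta^{1/3})n$ fine positions. Summing~\eqref{eq:step1} and~\eqref{eq:step2}, we see that the final match has size at least
$$\max\Bigl\{\tfrac12\max\{S,S'\}-2\eps n,\ \ \tfrac7{24}(S+S')-\tfrac{11}3\eps n\Bigr\}-O(\delta^{1/3}n).$$
Name the words so that $S\ge S'$. Then $\frac n2-\delta n\le S\le\frac n2$, and (iv) follows on writing $S'=\frac n2-dn$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:regular}: most scales are regular}\label{sec:regproof}
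Choose a position of $[1,n^*]$ uniformly at random, and let $\zeta$ be the number of elements of $\Theta$ that do not exceed its rank. Let $H_L$ be the conditional entropy of $\zeta$ given the $L$-cell containing the position. Then
$$0\le H_{\delta L}\le H_L\le\log(|\Theta|+1).$$

An $L$-cell $I$ is the union of $b$ cells of length $\delta L$. For each of these, consider the total variation distance between the distribution of $\zeta$ on that cell and its distribution on $I$. Let $\rho_I$ be the mean of these $b$ distances. The difference $H_L-H_{\delta L}$ is the mean of the corresponding relative entropies. Pinsker's inequality says that relative entropy is at least twice the square of total variation distance. So $H_L-H_{\delta L}$ is at least twice the mean of $\rho_I^2$ over the $L$-cells.

An interval in $I$ consists of whole $\delta L$-cells and at most two partial ones, and so (R1) holds whenever $\rho_I\le\delta$. Hence the proportion of $L$-cells violating (R1) is at most $\frac12b^2(H_L-H_{\delta L})$. By Markov's inequality, the proportion violating (R2) is at most $b$ times the proportion of positions of $[1,n^*]$ with rank in $[\delta L,L)$.

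Summing over $L$, the proportions of irregular cells add up to at most
$$\tfrac12b^2\log(|\Theta|+1)+b\le b^2\log(|\Theta|+1).$$
Thus at most $b^3\log(|\Theta|+1)$ of them exceed $\delta$. \qed

\subsection{Proof of Proposition~\ref{prop:cell}: matching regular cells}\label{sec:cellproof}
Put $\ell_0=\min\{\ell,\delta L\}$, and let $K\subset I$ be an interval. By (R1) and (R2), the number of $\ell_0$-survivors in $K$ is $A|K|+O(\delta L)$. Their imbalance is within $O(\delta L)$ of that of $x[K]$, and so is the imbalance of the $\delta L$-survivors in $K$. By (R2), and (R1) applied at $L$, the latter is $u|K|+O(\delta L)$. Thus the $\ell_0$-survivors in $K$ comprise
\begin{equation}\label{eq:counts}
\tfrac12(A+u)|K|+O(\delta L)\text{ ones}\qquad\text{and}\qquad\tfrac12(A-u)|K|+O(\delta L)\text{ zeros}.
\end{equation}
The same holds in $J$, with $B$ and $v$ in place of $A$ and $u$.

Let $X=x^{\ell_0}[I']$ and $Y=y^{\ell_0}[J']$. By~\eqref{eq:lengths}, both have length
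$$\tfrac p2(1+A)(1+B)+O(\delta L).$$
Set $h=\lceil\sqrt\delta L\rceil$, and consider at most $h$ consecutive symbols of $Y$. The survivors among them span an interval $K\subset J$ whose reduced word has length at most $h$. Hence $|K|\le2h/(1+B)+O(\delta L)$. By~\eqref{eq:counts}, these symbols include at most $h\frac{B+v}{1+B}+O(\delta L)$ ones and at most $h\frac{B-v}{1+B}+O(\delta L)$ zeros.

Choose $j$ uniformly from $\{0,\dots,h-1\}$, and pair $X_t$ with $Y_{t+j}$ whenever both exist. This leaves $O(h)$ symbols unpaired. Up to an error $O(\sqrt\delta L)$, the expected number of incompatible pairs is at most
$$(1+B)p\Bigl(\frac{A-u}2\cdot\frac{B+v}{1+B}+\frac{A+u}2\cdot\frac{B-v}{1+B}\Bigr)=p(AB-uv).$$
For some $j$, removing the incompatible pairs therefore leaves a match of size at least
$$\tfrac p2(1+A)(1+B)-p(AB-uv)-O(\sqrt\delta L).$$
The result now follows from Proposition~\ref{prop:reduce}. \qed

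\section{Producing a surplus}\label{sec:surplus}
A head start is converted into a surplus by the following estimate.

\begin{lemma}\label{lem:finish}
Suppose that $x$ has $s$ positions of rank at least $\ell$ in the interval $I$, and that $y$ has $s'$ such positions in the interval $J$. Then
$$\LCS(x[I],y[J])\ge\tfrac12\min\{|I|+s,\ |J|-s'\}-\ell.$$
\end{lemma}

\begin{proof}
Pair the symbols of $x^\ell[I]$, in order, with the wildcards of $y^\ell[J]$. Then use~\eqref{eq:lengths} and Proposition~\ref{prop:reduce}.
\end{proof}

The other two lemmas of this section are needed only for Theorem~\ref{thm:uniform}, where the surplus may be much smaller than $\delta n$. The first treats two words whose scales are different.

\begin{lemma}\label{lem:twoscales}
Let $\nu=10^{-3}$ and $2\le\ell\le\ell^*\le\delta n$, and let $x$ and $y$ have discrepancy at most $\Delta$. Suppose that the number of $\ell$-survivors lies between $\nu n/2$ and $\nu n$ for $x$, and is at least $20\nu n$ for $y$. Suppose also that the number of $\ell^*$-survivors of $y$ is at most $\nu n$. Then
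$$\LCS(x,y)\ge\frac n2+\frac{\nu\ell}{32\ell^*}\,n-O(\Delta^2/n).$$
\end{lemma}

\begin{proof}
Encode $X=x^\ell[1,n]$ and $Y=y^\ell[1,n]$ as sequences $(\xi_t)$ and $(\eta_t)$, writing $+1,-1,0$ for $1,0,*$. Sums of either sequence over intervals are at most $\Delta$ in absolute value. Put $h=\lfloor4\nu n\rfloor$. By~\eqref{eq:lengths}, $|Y|\ge|X|+2h$.

The indicator that the symbols encoded by $\xi$ and $\eta$ are compatible is
$$\bigl(1-\tfrac12|\xi|\bigr)+\tfrac12|\xi|(1-|\eta|)+\tfrac12\xi\eta,$$
and $\sum_t(1-\frac12|\xi_t|)=\frac n2$. Let $j=j_1+j_2$, where $j_1$ and $j_2$ are independent and uniform on $\{0,\dots,h-1\}$, and pair $X_t$ with $Y_{t+j}$. Proposition~\ref{prop:reduce} gives
\begin{equation}\label{eq:exact}
\LCS(x,y)\ge\frac n2+\frac12\sum_t|\xi_t|\,\mathbb P(Y_{t+j}=*)+\frac12\sum_t\xi_t\,\E\eta_{t+j}.
\end{equation}
We have $|\E\eta_{t+j}|\le\Delta/h$ and
$$|\E\eta_{t+1+j}-\E\eta_{t+j}|=\tfrac1h|\E\eta_{t+h+j_2}-\E\eta_{t+j_2}|\le2\Delta/h^2.$$
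Summation by parts shows that the last sum in~\eqref{eq:exact} is $O(\Delta^2/n)$.

Now take any $h$ consecutive symbols of $Y$. The survivors and the complete $\ell$-blocks that they represent form an interval $K$ of length at least $h-\ell$. The $\ell^*$-blocks contained in $K$ have total length at least $h-3\ell^*-\nu n\ge2\nu n$. By Lemma~\ref{lem:cancel}(iii), they contain at least $\nu n\ell/\ell^*$ positions of rank less than $\ell$, and there are half as many wildcards as such positions. Thus $\mathbb P(Y_{t+j}=*)\ge\ell/(8\ell^*)$ for every $t$. Since $\sum_t|\xi_t|\ge\nu n/2$, the lemma follows from~\eqref{eq:exact}.
\end{proof}

The second controls the discrepancy. Its opening observation is taken from~\cite{BM}.

\begin{lemma}\label{lem:disc}
Let $e$ be a positive integer, and suppose that any two members of a family satisfy $\LCS(x,y)\le\frac n2+e$. Then all but at most $171$ members have discrepancy at most $80e$.
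\end{lemma}

\begin{proof}
Let $U_x(p)$ be the imbalance of $x[1,p]$. At most one member has $U_x(n)>2e$, and at most one has $U_x(n)<-2e$. Discard these. Say that a remaining word $x$ is \emph{active} at $p$ if $|U_x(p)|>2e$. If two remaining words had $U_x(p),U_y(p)>2e$, then matching ones up to $p$ and zeros after $p$ would give more than $\frac n2+e$ pairs. The same applies with the opposite sign, and so at most two words are active at any point.

Suppose that there are $170$ remaining words $x$, each with a point $p_x$ at which $|U_x(p_x)|\ge40e$. Let $q$ be the $85$th of these points in nondecreasing order, and put $Q=[q-20e,q+20e]\subset[0,n]$. A word with $|U_x|>3e$ somewhere on $Q$ is active at $e+1$ or more points of $Q$, and so there are at most $80$ such words. Among the others, we can find three with $p_x$ to the left of $Q$ and three with $p_x$ to the right of $Q$. At each $p_x$, at most one word besides $x$ is active. This rules out at most six of the nine pairs, and so we can choose $x$ and $y$ such that
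$$p=p_x<q-20e,\qquad p'=p_y>q,\qquad|U_y(p)|\le2e,\qquad|U_x(p')|\le2e,$$
and such that $|U_x|,|U_y|\le3e$ on $Q$.

Suppose that $U_x(p)$ and $U_y(p')$ are positive. We match four consecutive pairs of subwords as follows:
$$\begin{array}{llcl}
x[1,p]&y[1,p]&\text{share at least}&\frac12p-e\ \text{ ones},\\[2pt]
x(p,q-20e]&y(p,q]&\text{share at least}&\frac12(q-p)-\frac52e\ \text{ zeros},\\[2pt]
x(q-20e,p']&y(q,p']&\text{share at least}&\frac12(p'-q)+\frac{15}2e\ \text{ ones},\\[2pt]
x(p',n]&y(p',n]&\text{share at least}&\frac12(n-p')-2e\ \text{ zeros}.
\end{array}$$
If $U_x(p)<0$, exchange the letters in the first two rows, and if $U_y(p')<0$, exchange them in the last two. In all cases $\LCS(x,y)\ge\frac n2+2e$, a contradiction. So all but at most $171$ members have $|U_x|<40e$ everywhere.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:uniform}}\label{sec:proofs}
In each case we first treat binary words, and then pass to $k$ letters by keeping only two of them, as in~\cite{BM}.

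\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $\eps=\frac1{199}$ and $\mu=\frac1{33}$. We claim that an $\eps$-separated family of binary words of length $n$ has at most $C_1\log(2n)$ members, for an absolute constant $C_1$. Stretching only affects the constant, and so we may make the assumptions of Section~\ref{sec:standing}. By Theorem~\ref{thm:head}(i), after discarding at most $2\sqrt{\log n}$ members, every remaining word and its reversal are $\eps$-good.

For each remaining word $x$, let $\ell(x)$ be the least $\ell\in\Lambda$ such that each half of $x$ contains at most $\mu n$ positions of rank at least $\ell$. Since $4\eps<\mu$, Theorem~\ref{thm:head}(iii) gives $1<\ell(x)\le L_0$. By minimality and Lemma~\ref{lem:jump}, one of the halves contains at least $(\mu-O(\delta))n$ of the $\ell(x)$-survivors. Record $\ell(x)$, which half this is, and a most frequent letter of that half. There are $O_b(\log n)$ possible records, and so it suffices to show that no two words have the same record.

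Suppose that two words do, with common scale $\ell$. Reversing both if necessary, we may assume that the recorded half is the second one. Apply Theorem~\ref{thm:head}(iv), with leader $x$ and head start $d$. The unused suffixes $x(\frac n2,n]$ and $y(\frac n2-dn,n]$ share at least $n/4$ copies of the recorded letter. Combining this with Lemma~\ref{lem:finish}, we have
$$\frac1n\LCS\bigl(x(\tfrac n2,n],\,y(\tfrac n2-dn,n]\bigr)\ge\frac14+\max\Bigl\{0,\ \frac12\min\{\mu,d-2\mu\}\Bigr\}-O(\delta).$$
We add this to the bound for the prefixes. If $d\ge3\mu$, we obtain
$$\frac{\LCS(x,y)}n-\frac12\ge\frac\mu2-2\eps-O(\delta^{1/3})\ge0.0051-O(\delta^{1/3}).$$
If $d\le3\mu$, we use that $-\frac7{24}d+\max\{0,\frac d2-\mu\}$ is smallest at $d=2\mu$, and obtain
$$\frac{\LCS(x,y)}n-\frac12\ge\frac{1-14\mu}{24}-\frac{11\eps}3-O(\delta^{1/3})\ge0.0055-O(\delta^{1/3}).$$
As $\eps<0.00503$ and $b$ is large, both cases contradict $\eps$-separation. This proves the claim.

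Now consider a family over $k$ letters in which every pair has $\LCS(x,y)<1.01\,n/k$. At most $k$ of its members contain some letter $1.01\,n/k$ or more times, and we discard these. Put $\theta=5\cdot10^{-5}$. In each remaining word, the total number of occurrences of a uniformly random pair of distinct letters has mean $2n/k$ and is at most $2.02\,n/k$. So it is at least $(2-\theta)n/k$ with probability at least $\theta/(0.02+\theta)=1/401$.

Hence there is one pair of letters that occurs at least $m=\lceil(2-\theta)n/k\rceil$ times in at least a proportion $1/401$ of the remaining words. From each of these words, extract a subsequence of length $m$ on those two letters. Since $(\frac12+\eps)(2-\theta)>1.01$, the extracted words form an $\eps$-separated family. As $m\le n$, the original family has at most $k+401\,C_1\log(2n)$ members, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
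We claim that there are absolute constants $0<\eps_0\le\exp(-14)$ and $C_2$ such that, for $0<\eps\le\eps_0$, an $\eps$-separated family of binary words of length $n$ has at most
\begin{equation}\label{eq:size}
C_2+\frac{\log n}{\log(1/\eps)-13}
\end{equation}
members. We choose $\eps_0$ small in terms of $b$. Stretching only affects $C_2$, and so we may make the assumptions of Section~\ref{sec:standing}, with $n\ge1/\eps_0$. We may also assume that $\eps\ge1/n$, since at $\eps=1/n$ the expression~\eqref{eq:size} is bounded.

Set $\eps_*=10^{-5}$ and $\nu=10^{-3}$. By Lemma~\ref{lem:disc}, after discarding at most $171$ members, all remaining words have discrepancy at most $\Delta=160\eps n\le\delta n$. Next, discard every word for which either the word or its reversal is not $\eps_*$-good. If $160\eps\le(\log n)^{-C_b}$, then by Theorem~\ref{thm:head}(ii) nothing is discarded. Otherwise $\log(1/\eps)=O_b(\log\log n)$, and by Theorem~\ref{thm:head}(i) the number discarded is at most
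\begin{equation}\label{eq:discard}
2\sqrt{\log n}\le\frac{\log n}{\log(1/\eps)-13}-\frac{\log n}{\log(1/\eps)-12}.
\end{equation}

For each remaining word $x$, let $\ell(x)$ be the least $\ell\in\Lambda$ such that $x$ has at most $\nu n$ positions of rank at least $\ell$. As before, $1<\ell(x)\le L_0$, and the number of $\ell(x)$-survivors is at least $(\nu-O(\delta))n$.

Take two remaining words, and let $\ell$ be the smaller of their scales. We show that one of them has at least $20\nu n$ positions of rank at least $\ell$. If not, then the number of $\ell$-survivors in each lies between $(\nu-O(\delta))n$ and $20\nu n$. Apply Theorem~\ref{thm:head}(iv) with parameter $\eps_*$, both to the two words and to their reversals. By the bound on the discrepancy, corresponding halves of the two words share at least $(\frac14-\delta)n$ ones. A head start $d\le\frac1{10}$ would therefore give
$$\frac{\LCS(x,y)}n-\frac12\ge\frac1{80}-\frac{11\eps_*}3-O(\delta^{1/3})>\eps.$$
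So both head starts exceed $\frac1{10}$. There are now two cases.

If the two leaders are different, then between the matched prefixes and the matched suffixes, each word has an unused subword of length at least $n/10$. Matching the ones in these subwords gives
$$\frac{\LCS(x,y)}n-\frac12\ge\frac1{20}-4\eps_*-O(\delta^{1/3})>\eps.$$
If the leaders agree, then after reversing if necessary, the second half of the leader contains at least $(\nu/2-O(\delta))n$ of the $\ell$-survivors. Applying Lemma~\ref{lem:finish} to the unused suffixes gives
$$\frac{\LCS(x,y)}n-\frac12\ge\frac12\min\Bigl\{\frac\nu2,\ \frac1{10}-20\nu\Bigr\}-2\eps_*-O(\delta^{1/3})>\eps.$$
Both cases contradict $\eps$-separation.

Thus if $\ell(x)\le\ell(y)$, then $y$ has at least $20\nu n$ positions of rank at least $\ell(x)$. Lemma~\ref{lem:twoscales} applies with $\ell=\ell(x)$ and $\ell^*=\ell(y)$, and yields
$$\frac{\nu\,\ell(x)}{32\,\ell(y)}\le\eps+O(\eps^2)\le2\eps.$$
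Hence the numbers $\log\ell(x)$ lie in $[0,\log n]$, and any two of them differ by at least $\log(1/\eps)-12$. Together with~\eqref{eq:discard}, this proves~\eqref{eq:size}.

Finally, put $\eps=\eps_0n^{-1/r}$, and consider a family over $k$ letters in which every pair has $\LCS(x,y)<(1+\eps/k)n/k$. At most $k$ members contain some letter $(1+\eps/k)n/k$ or more times. In each of the others, the first two letters of the alphabet occur at least $m=\lceil(2-\eps)n/k\rceil$ times in total. Since $(\frac12+\eps)(2-\eps)\ge1+\eps/k$, subsequences of length $m\le n$ on these two letters form an $\eps$-separated family. By~\eqref{eq:size}, it has at most $C_2+r$ members. The theorem follows with $c=\eps_0$ and $C=C_2+1$.
\end{proof}

\section*{Appendix: the lower bound given by Feldman words}
The sharpness of Theorem~\ref{thm:main} rests on a known estimate, which goes back to Feldman~\cite{Fel} and appears in~\cite[Section 1]{BM}. We reproduce the short argument of~\cite{BM}, with the constants needed here.

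\begin{lemma*}
For all $k,n\ge2$, there are more than $\log n/\log(201k)$ words of length $n$ over $k$ letters, any two of which satisfy $\LCS(x,y)<1.01\,n/k$.
\end{lemma*}

\begin{proof}
For each $i\ge0$ with $m_i=(201k)^i\le n$, let $f_i$ consist of the first $n$ letters of~\eqref{eq:feldman} with $m=m_i$. Let $i<j$, and consider a common subsequence of $f_i$ and $f_j$ of length $M$. As a subsequence of $f_j$, it has at most $2n/m_j$ runs. A run of length $p$ spans at least $k(p-m_i)$ positions of $f_i$. Summing over the runs gives $k(M-2nm_i/m_j)\le n$, and so $M\le(1+\frac2{201})n/k$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{APP}
{\sc M.~Axenovich, Y.~Person, and S.~Puzynina.}
A regularity lemma and twins in words.
{\em J. Combin. Theory Ser. A} {\bf 120} (2013), 733--743.

\bibitem{BGH}
{\sc B.~Bukh, V.~Guruswami, and J.~H{\aa}stad.}
An improved bound on the fraction of correctable deletions.
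{\em IEEE Trans. Inform. Theory} {\bf 63} (2017), 93--103. {\tt arXiv:1507.01719}

\bibitem{BM}
{\sc B.~Bukh and J.~Ma.}
Longest common subsequences in sets of words.
{\em SIAM J. Discrete Math.} {\bf 28} (2014), 2042--2049. {\tt arXiv:1406.7017}

\bibitem{CJKS}
{\sc V.~Cyr, A.~Johnson, B.~Kra, and A.~\c{S}ahin.}
The complexity threshold for the emergence of Kakutani inequivalence.
{\tt arXiv:2007.09220}

\bibitem{Fel}
{\sc J.~Feldman.}
New $K$-automorphisms and a problem of Kakutani.
{\em Israel J. Math.} {\bf 24} (1976), 16--38.

\bibitem{GHL}
{\sc V.~Guruswami, X.~He, and R.~Li.}
The zero-rate threshold for adversarial bit-deletions is less than $1/2$.
{\tt arXiv:2106.05250}

\bibitem{HPPS}
{\sc A.~E.~Holroyd, R.~Pemantle, Y.~Peres, and O.~Schramm.}
Poisson matching.
{\em Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf 45} (2009), 266--287.

\end{thebibliography}
\end{document}
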